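# Shortest-queue dispatching with heavy-tailed job sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the tail of the steady-state waiting time under the join-the-shortest-queue policy and its power-of-$d$ version JSQ($d$). The system has a fixed number $N$ of first-come first-served (FCFS) servers, Poisson arrivals, and job sizes that are regularly varying with index $-\nu$. Let the load be non-integer with integer part $k$, and put $m=\min\{d,N-k\}$ and $\gamma=1+(m-1)(\nu-1)$. We prove that the waiting time and the response time have tail index $-\nu+1/\gamma$. The bounds match up to a constant factor, and for $m\ge2$ we obtain the exact asymptotics. The longest queue has tail index $-(\nu-1)\min\{m,\gamma\}$. For two servers and load below one, the mean delay is finite when $\nu$ exceeds the golden ratio and infinite when $\nu$ is smaller. Under shortest-workload dispatching this threshold is $3/2$.

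## 1. Introduction

Joining the shortest queue is the standard way to spread jobs over parallel servers when the dispatcher cannot see job sizes. If the sizes are heavy-tailed, a queue that looks short may hide a very long job. This paper determines what that costs in the tail of the delay.

#### Shortest-queue dispatching

Under JSQ($d$), each job samples $d$ of the $N$ servers and joins the one with the fewest jobs. The case $d=N$ is the classical JSQ policy. The system is stable whenever the load $\rho$, the arrival rate times the mean job size, is below $N$ [4, 8]. For exponential job sizes, sharp queue length asymptotics were obtained in [6], and the queue length tail becomes doubly exponential as $N\to\infty$ [14, 19].

The closest work on heavy tails is that of Bramson, Lu and Prabhakar [5]. They study the mean-field model, in which $N=\infty$ and the queues are taken to be independent. For job size tails of order $x^{-\nu}$, they find a doubly exponential queue length tail if $\nu>d/(d-1)$. If $\nu<d/(d-1)$, they find a power law with exponent
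$$\frac{\nu-1}{1-(d-1)(\nu-1)}. \tag{1}$$

#### Shortest-workload dispatching

More is known when the dispatcher sees workloads and selects the smallest of $d$ (JSW-$d$). Let $\bar B$ be the tail of the job size, regularly varying with index $-\nu$. Let $\rho$ be non-integer, $k=\lfloor\rho\rfloor$ and $m=\min\{d,N-k\}$. Then
$$\mathbb P(W_{\mathrm{JSW}}>x)\asymp\big(x\bar B(x)\big)^{m}, \tag{2}$$
where $\asymp$ means that the ratio stays between two positive constants for large $x$.

For $d=N$, relation (2) is due to Foss and Korshunov [9, 10], following a conjecture of Whitt [20] and the moment conditions of [17]. Raaijmakers, Borst and Boxma [16] extended it to all $d$ in their study of redundancy scheduling. Their method attaches an independent auxiliary single-server queue to each server. A long wait then requires $m$ of the auxiliary queues to be congested at once. Recent work [12, 13] designs tail-optimal multi-server policies for heavy-tailed sizes.

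To our knowledge, the counterpart of (2) for JSQ has remained open. Neither the tail index nor the condition for a finite mean delay appears to be known, even for two servers. The proofs of (2) rest on monotonicity, which JSQ lacks [7, Section 2].

We solve this problem for JSQ($d$) with Poisson arrivals. With $\gamma=1+(m-1)(\nu-1)$, we show that
$$\mathbb P(W>x)\asymp\bar B(x)M(x), \tag{3}$$
where $M$ is an explicit regularly varying function of index $1/\gamma$. For $m\ge2$ we also identify the pre-factor.

Formula (3) can be understood as follows. Suppose that one server works on a job of size of order $x$. Its queue cannot shrink, and it grows whenever the other sampled queues are at least as long. It reaches length $n$ if $m-1$ further jobs of size of order $n$ are in service together, which happens at a rate of order $n^{-\gamma}$. In time $x$, about $x^{1/\gamma}$ jobs are therefore trapped, and each waits a time of order $x$. Table 1 summarizes the results.

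**Table 1.** Tail indices for job sizes with index $-\nu$, and the threshold on $\nu$ for a finite mean wait.

| | JSW-$d$ [10, 16] | JSQ($d$), this paper |
|---|---|---|
| Waiting time | $-m(\nu-1)$ | $-\nu+1/\gamma$ |
| Response time | $-\min\{m(\nu-1),\nu\}$ | $-\nu+1/\gamma$ |
| Longest queue | | $-(\nu-1)\min\{m,\gamma\}$ |
| Threshold | $1+1/m$ | $1+2/(1+\sqrt{4m-3})$ |

From [10, 16] we take the idea of counting how many independent auxiliary single-server systems must misbehave. Our auxiliary systems are always busy, as in Gamarnik and Goldberg [11]. The build-up of a queue behind a long job also drives the analysis in [5]. Two steps are new. We replace monotonicity by a pathwise use of the familiar quadratic Lyapunov function on all time scales. We then apply the count to the remaining servers during a single long service.

Section 2 describes the model and the auxiliary systems. Section 3 treats the waiting time and Section 4 the longest queue. Section 5 gives numerical examples and Section 6 concludes. Appendix A contains a random walk estimate, and Appendix B proves the limit theorem behind the exact asymptotics.

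## 2. Model description and preliminaries

There are $N\ge2$ unit-speed servers, each with its own FCFS queue. Jobs arrive in a Poisson process of rate $\lambda$. Each job carries a uniformly random ordered list of $d$ distinct servers, whose underlying set is its *sample*. It joins a sampled server with the fewest jobs, and ties go to the first such server in the list. Each sample thus occurs at rate $\lambda_d=\lambda/\binom Nd$.

Job sizes are i.i.d. copies of $B>0$, independent of the arrivals. The tail $\bar B(x)=\mathbb P(B>x)$ is regularly varying with index $-\nu<-1$. Since the dispatcher ignores sizes, we may draw each size when its service starts. Put
$$b=\mathbb E[B],\quad \mu=1/b,\quad \rho=\lambda b<N,\quad k=\lfloor\rho\rfloor,\quad m=\min\{d,N-k\}.$$
We assume throughout that
$$\rho>k\quad\text{or}\quad d\le N-k. \tag{4}$$
This covers every non-integer load.

For $\rho<N$ the underlying Markov process is positive Harris recurrent [4, 8]. We use its stationary version on the whole time axis. Let $Q_i(u)$ be the number of jobs at server $i$ at time $u$, including the one in service. Let $W$ and $R$ be the waiting time and the response time of a typical job.

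Define
$$p(x)=x\bar B(x),\qquad T(n)=\frac{n}{p(n)^{m-1}},\qquad\gamma=1+(m-1)(\nu-1).$$
The function $T$ is regularly varying with index $\gamma$. Let $M$ be an asymptotic inverse, so that $T(M(x))\sim x$. It is regularly varying with index $1/\gamma$.

We use the standard theorems of Karamata and Potter [2]. The letters $c$ and $C$ denote positive constants that may change from line to line, and $S_r$ denotes the sum of the first $r$ terms of a sequence of job sizes.

### 2.1. Auxiliary single-server systems

The *stack* of server $i$ at time $a$ is the sequence of sizes of the jobs that it starts from time $a$ onwards. It describes an auxiliary server that processes the same jobs without idling.

**Lemma 1.** *For fixed times $a_1,\dots,a_N$, the stacks of the servers $i$ at the times $a_i$ are independent i.i.d. sequences. They are independent of the arrival times and lists.*

*Proof.* Assume that $a_1\le\dots\le a_N$. Generate the system after $a_1$ from $N$ independent i.i.d. sequences, one per server. Given all other ingredients, the number of entries of sequence $N$ used before $a_N$ is a stopping time for that sequence. The unused part is therefore i.i.d. and independent of the used part and the other ingredients. These determine the other $N-1$ stacks. Repeat the argument for servers $N-1,\dots,1$. ∎

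A constant $\delta\in(0,1/4]$ will be fixed in Lemma 4.

**Definition 1.** A server is *regular at $(u,s)$* if, for every $r$, any $r$ consecutive jobs that it starts in $[u-s,u]$ have total size within $\delta^2s$ of $rb$. The arrivals are *regular at $(u,s)$* if each sample occurs at most $\lambda_d\tau+\delta^2s$ times in every subinterval of $[u-s,u]$ of length $\tau$. We say *$n$-regular at $u$* for regular at $(u,2^jn)$ for all $j\ge0$.

Let $n$ be large and $s=2^jn$. A server that is $n$-regular at $u$ has the following two properties.

- **(R1)** It starts at most $2\mu s$ jobs in $[u-s,u]$. Every job in service during $[u-s/2,u]$ is one of these and has size at most $2\delta^2s$.
- **(R2)** If it is busy throughout a subinterval of $[u-s/2,u]$ of length $\tau$, then it completes at least $\mu\tau-2\mu\delta^2s$ jobs there.

For (R1), note that a job started in $[u-2^{h+1}s,u-2^hs)$, $h\ge0$, has size at most $2\delta^22^{h+1}s<2^{h-1}s$. It thus ends before $u-s/2$. For (R2), the $r$ jobs that cover the subinterval satisfy $\tau\le rb+\delta^2s$.

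**Lemma 2.** *Let $I$ be an interval of length $n$. The event that a given server fails to be $n$-regular at some time in $I$ is covered by countably many events with total probability at most $Cp(n)$. Each of them is determined by the stack of that server at a fixed time. The arrivals fail to be $n$-regular at some time in $I$ with probability at most $Ce^{-cn}$.*

*Proof.* Let $I=[t-n,t]$ and $s=2^jn$. Suppose that the stack at time $t-2s$ satisfies
$$\max_{r\le3\mu s}|S_r-rb|\le\delta^2s/2. \tag{5}$$
Then the jobs started in $[t-2s,t]$ are among its first $3\mu s$ entries, and the server is regular at $(u,s)$ for all $u\in I$. By Lemma 7(i) in Appendix A, (5) fails with probability at most $Cp(s)$. Moreover, $\sum_jp(2^jn)\le Cp(n)$. The claim on arrivals follows from the exponential maximal inequality for the Poisson process. ∎

By Lemma 1 and the union bound, **the bounds of Lemma 2 multiply across different servers and the arrivals**. This holds even if the intervals and the values of $n$ differ.

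### 2.2. Stable groups of servers

The next two lemmas show that any $k+1$ regular servers have short queues, whatever the other servers do.

**Lemma 3.** *There are $\delta_0,c_1,C_1>0$, depending only on $\lambda,b,N,d$, with the following property. Let $\delta\le\delta_0$, let $\mathcal P$ be a set of at least $k+1$ servers, let $h\ge0$ be an integer, and put*
$$\varphi(u)=\Big(\sum_{i\in\mathcal P}\big((Q_i(u)-h)^+\big)^2\Big)^{1/2}.$$
*Suppose that in $(u,u+\tau]$, with $\tau\ge1$, each sample occurs at most $(\lambda_d+\delta)\tau$ times. Suppose also that each server in $\mathcal P$ that is busy throughout this interval completes at least $(1-2\delta)\mu\tau$ jobs. Then*
$$\varphi(u+\tau)\le\max\{\varphi(u)-c_1\tau,\ C_1\tau\}.$$

*Proof.* Put $q_i=(Q_i(u)-h)^+$, and let $a=O(\tau)$ be the number of arrivals. An arrival with sample $D$ that joins $\mathcal P$ raises $\varphi^2$ by at most $2(\min_{i\in D\cap\mathcal P}q_i+a)+1$. Bound the minimum by the average over $D\cap\mathcal P$ and sum over $D$. By symmetry, the arrivals raise $\varphi^2$ by at most
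$$2\Big(\lambda+\binom Nd\delta\Big)\frac{\tau}{|\mathcal P|}\sum_{i\in\mathcal P}q_i+O(\tau^2).$$

Let $g=\lceil(1-2\delta)\mu\tau\rceil$. A server with $q_i\ge g$ completes at least $g$ jobs, whether or not it empties. The first $g$ departures lower $\varphi^2$ by at least $2gq_i-g^2$. In every case, therefore, the departures from server $i$ lower $\varphi^2$ by at least $2gq_i-2g^2$.

Since $\mu>\lambda/(k+1)$ and $\sum_iq_i\ge\varphi(u)$, for small $\delta$ we obtain
$$\varphi(u+\tau)^2\le\varphi(u)^2-c\tau\varphi(u)+C\tau^2.$$
This gives the claim when $\varphi(u)$ exceeds a suitable multiple of $\tau$. Otherwise use $\varphi(u+\tau)\le\varphi(u)+a$. ∎

**Lemma 4.** *One can choose $\delta$ such that, for large $n$, the following hold almost surely for all $u$.*

*(i) If the arrivals and all servers in a set $\mathcal P$ with $|\mathcal P|\ge k+1$ are $n$-regular at $u$, then $Q_i(u)<n$ for all $i\in\mathcal P$.*

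*(ii) If all queues in some sample have length at least $n$ at time $u$, then the arrivals or at least $m$ servers fail to be $n$-regular at $u$.*

*Proof.* Choose $\delta\le\delta_0$ such that $1/(4\delta)$ is an integer and $\theta:=2C_1\delta\le\min\{c_1/2,1/2\}$. Take $h=0$ in Lemma 3 and put $x_j=\varphi(u-2^{j-1}n)$.

By (R2), Lemma 3 applies to steps of length $\delta2^jn$ inside $[u-2^{j-1}n,u]$. For $j\ge1$ this gives
$$x_{j-1}\le\max\{x_j-c_12^{j-2}n,\ C_1\delta2^jn\}.$$
Hence $x_j\le\theta2^jn$ implies $x_{j-1}\le\theta2^{j-1}n$.

By stationarity, $x_j/2^j\to0$ in probability, uniformly for $u$ in bounded intervals. The convergence is almost sure along a subsequence, so $x_0\le\theta n$. Steps of length $\delta n$ on $[u-n/2,u]$ now give $\varphi(u)\le\theta n$, which proves (i).

If at most $m-1$ servers are not $n$-regular, the others number at least $N-m+1\ge k+1$. They meet every sample, since $d\ge m$. Thus (ii) follows from (i). ∎

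Let $J$ be the number of jobs that a typical arrival finds at the server it joins. Poisson arrivals see time averages, so Lemmas 2 and 4 give
$$\mathbb P(J\ge n)\le Cp(n)^m. \tag{6}$$

## 3. Waiting time

### 3.1. The queue behind one long job

By symmetry, server $N$ starts jobs at rate $\lambda/N$. Let $\mathbb P^0$ be the Palm law of the system at such a start, modified so that this *tagged* job never ends. Let $Y(t)$ be the length of the tagged queue $t$ time units later. Put
$$Z(t)=Y(t)-Y(0),\qquad\zeta(t)=\mathbb E^0[Z(t)].$$

Let $\xi$ be the residual service time that a typical arrival finds at the server it joins. Services start at total rate $\lambda$. Counting arrivals according to the service during which they join, the exchange formula of Palm calculus [1] gives
$$\mathbb P(\xi>x)=\mathbb E[\zeta(B-x);\,B>x]. \tag{7}$$

Let $G_t$ be the event that server $N$ starts a job larger than $3t$ during $[0,t]$. There is at most one such job, so Campbell's formula gives
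$$\mathbb P(G_t)=\frac\lambda N\,t\bar B(3t)\asymp p(t).$$
It also shows that, given $G_t$, the system seen from the start of that job follows $\mathbb P^0$ for $3t$ time units.

On $G_t$, the stack of server $N$ at time $0$ has an entry with $S_{r-1}\le t$ and $B_r>3t$. By the renewal theorem, this event has probability at most $C\,\mathbb P(G_t)$. By Lemma 1, **the product bounds for the arrivals and servers $1,\dots,N-1$ remain valid given $G_t$**, with larger constants.

**Lemma 5.** *For large $n$ and $t$,*
$$\mathbb P^0(Z(t)>n)\le C(1+t/n)\,p(n)^{m-1}.$$
*Consequently $\zeta(t)\le CM(t)$. For $m\ge2$, the variables $Z(t)/M(t)$ are uniformly integrable as $t\to\infty$.*

*Proof.* Condition on $G_t$. If $Z(t)>n$, some arrival in $[0,2t]$ finds at least $n$ jobs in every sampled queue. Cover $[0,2t]$ by at most $1+2t/n$ intervals of length $n$. By Lemma 4(ii), in one of them the arrivals or at least $m-1$ of the servers $1,\dots,N-1$ fail to be $n$-regular. Lemma 2 gives the bound.

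The variable $Z(t)$ is at most a Poisson variable with mean $\lambda t$. This settles the case $m=1$, where $M(t)\sim t$. For $m\ge2$ and $K\ge1$, Karamata's theorem gives
$$\mathbb E^0\big[(Z(t)-KM(t))^+\big]\le\sum_{n\ge KM(t)-1}\frac{Ct}{T(n)}+o(1)\le\big(CK^{1-\gamma}+o(1)\big)M(t).\qquad∎$$

**Lemma 6.** *There is a constant $K_1$ such that, for large $n$ and all $t\ge K_1n$,*
$$\mathbb P(Q_N(2t)\ge n\mid G_t)\ge c\min\{1,t/T(n)\}.$$
*Consequently $\zeta(t)\ge cM(t)$ for large $t$.*

*Proof.* Call a server *blocked* during an interval if it works on one job throughout.

*Step 1: $m$ blocked servers fill the tagged queue.* Suppose that servers $1,\dots,m-1$ and $N$ are blocked for a time $2Kn$. We claim that, if $K$ is large, $Q_N$ reaches $n$ in this time with probability tending to one, uniformly in the initial state.

If $m=d$, the blocked servers form a sample and receive jobs at rate at least $\lambda_d$. Otherwise $m=N-k$ and $\rho>k$ by (4), so the total number of jobs grows at rate at least $\lambda-k\mu>0$. In both cases the law of large numbers shows that, within time $Kn$, some arrival finds at least $c_0Kn$ jobs in all its sampled queues. Here $c_0\in(0,\mu]$ does not depend on $K$.

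Choose $d-1$ of these queues other than queue $N$. With probability tending to one, they stay above $c_0Kn/2$ for a further time $c_0Kn/(4\mu)$. Jobs that sample these servers together with server $N$ arrive at rate $\lambda_d$. They join server $N$ as long as $Q_N<c_0Kn/2$. The claim follows for large $K$.

*Step 2: one trial.* Put $K_0=1+2b+2N/\lambda$ and $K_1=K_0+2K$. Suppose that at time $u$ the residual service time is at least $K_1n$ at server $N$ and at most $n$ at servers $1,\dots,m-1$.

Consider the event that the stack of server $i\le m-1$ at time $u$ has an entry $r\le n$ with $S_{r-1}\le2bn$ and $B_r>K_1n$. The events for different $r$ are disjoint. By Markov's inequality, their union has probability at least $\lfloor n\rfloor\bar B(K_1n)/2\ge cp(n)$.

An idle server receives every job whose list begins with that server, and such jobs arrive at rate $\lambda/N$. Given all stacks, the idle time of server $i$ before its $r$th start is therefore at most $2Nn/\lambda$, with probability tending to one. Hence, with probability at least $cp(n)^{m-1}$, servers $1,\dots,m-1$ are all blocked during $[u+K_0n,u+K_1n]$.

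By Step 1 and the Markov property, $Q_N(u+K_1n)\ge n$ with conditional probability at least $\pi:=cp(n)^{m-1}$.

*Step 3: repeated trials.* Condition on $G_t$, and run $L=\lfloor t/(K_1n)\rfloor$ trials at the times $u_r=t+rK_1n$, $0\le r<L$. By (R1) and Lemma 2, the assumption of Step 2 fails at $u_r$ with probability at most $Cp(n)\le1/2$.

Let $\alpha=\mathbb P(Q_N(2t)\ge n\mid G_t)$. Since $Q_N$ does not decrease on $[t,2t]$,
$$\alpha\ge\sum_{r<L}\mathbb P\big(Q_N(u_r)<n\le Q_N(u_{r+1})\mid G_t\big)\ge\pi L\,(1/2-\alpha).$$
Thus $\alpha\ge\pi L/(2+2\pi L)$, which is the required bound.

Finally, take $n=\varepsilon M(t)$ with $\varepsilon$ small. Then $\mathbb P^0(Y(2t)\ge\varepsilon M(t))\ge c$. As $Y(0)$ is finite, $\zeta(2t)\ge cM(t)$. ∎

### 3.2. Bounds

**Theorem 1.** *Under JSQ($d$) with the FCFS discipline and condition (4),*
$$\mathbb P(W>x)\asymp\mathbb P(R>x)\asymp\bar B(x)M(x).$$
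*In particular, both tails have index $-\nu+1/\gamma$.*

*Proof.* By (7) and Lemmas 5 and 6,
$$c\,\bar B(2x)M(x)\le\mathbb P(\xi>x)\le C\,\mathbb E[M(B);B>x].$$
Since $1/\gamma<\nu$, both sides are of order $\bar B(x)M(x)$.

The sizes of the waiting jobs and of the arriving job have not yet been drawn. Hence $\xi\le W\le R\le\xi+S_{J+1}$, where the summands are independent of $(\xi,J)$. By Lemma 7(i) and (6),
$$\mathbb P(S_{J+1}>x)\le Cp(x)^m+C\bar B(x)\,\mathbb E[\min\{J+1,x\}]. \tag{8}$$

For $m=1$ this is $O(p(x))=O(\bar B(x)M(x))$.

For $m\ge2$ it is $o(\bar B(x)M(x))$. Indeed, $p(x)^m/\bar B(x)$ has index $2-\gamma<1/\gamma$. By (6), the expectation in (8) is bounded by a regularly varying function of index $\max\{0,1-m(\nu-1)\}<1/\gamma$. ∎

Two scenarios compete for a long delay. In the first, $m$ jobs of size of order $x$ are in service together. This scenario governs JSW-$d$ and contributes $p(x)^m$. In the second, one such job meets groups of $m-1$ jobs of the much smaller size $M(x)$. JSW-$d$ would steer arrivals away from the long job, but JSQ($d$) cannot recognize it. For $m\ge2$ the second scenario always dominates, because $\gamma+1/\gamma>2$.

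**Corollary 1.** *For $\alpha>0$, $\mathbb E[W^\alpha]<\infty$ if and only if $\int^\infty x^{\alpha-1}\bar B(x)M(x)\,dx<\infty$. In particular, $\mathbb E[W]$ is finite for $\nu>\nu_m$ and infinite for $\nu<\nu_m$, where*
$$\nu_m=1+\frac{2}{1+\sqrt{4m-3}}.$$

*Proof.* Integrate the bounds of Theorem 1. The inequality $\nu-1/\gamma>1$ is equivalent to $(m-1)(\nu-1)^2+(\nu-1)>1$. ∎

**Remark 1.** Under JSW-$d$, the response time has the same tail index as the job size once $m\ge\nu/(\nu-1)$ [16]. Under JSQ($d$) this never happens, although every additional choice up to $d=N-k$ improves the index.

### 3.3. Exact asymptotics

Let $m\ge2$. Put $v_1=\lambda_d$ if $m=d$, and $v_1=0$ otherwise. Define
$$v_2=\lambda-(N-m)\mu,\qquad\kappa=\frac{\lambda^{m-1}}{(m-2)!\,(\nu-1)^{m-2}},$$
$$F(\ell,z)=\max\Big\{\ell,\ \frac{\ell+v_1z}{d},\ \frac{\ell+v_2z}{N}\Big\}. \tag{9}$$
On the fluid scale, $F(\ell,z)$ is the new length of a tagged queue of length $\ell$ after $m-1$ other servers have been blocked together for a time $z$.

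Let $\Pi$ be a Poisson process on $(0,1)\times(0,\infty)$ with intensity $du\times\kappa\gamma z^{-\gamma-1}dz$. Starting from $\ell=0$, apply the maps $\ell\mapsto F(\ell,z)$ for the points $(u,z)\in\Pi$ with $z>\varepsilon$, in increasing order of $u$. The result increases as $\varepsilon\downarrow0$. Denote its limit by $\Lambda$.

**Theorem 2.** *If (4) holds and $m\ge2$, then*
$$\mathbb P(W>x)\sim\mathbb P(R>x)\sim\mathbb E[\Lambda]\,\frac{\Gamma(1+1/\gamma)\,\Gamma(\nu-1/\gamma)}{\Gamma(\nu)}\,\bar B(x)M(x).$$

*Proof.* Appendix B shows that $Y(t)/M(t)$ converges in distribution to $\Lambda$. By Lemma 5, $\zeta(t)\sim\mathbb E[\Lambda]M(t)$. Inserting this in (7) and using Potter's bounds gives
$$\mathbb P(\xi>x)\sim\mathbb E[\Lambda]\,\bar B(x)M(x)\int_1^\infty(y-1)^{1/\gamma}\,\nu y^{-\nu-1}\,dy.$$
The integral equals the stated ratio of gamma functions. The tail of $\xi$ is thus regularly varying, and by (8) the tail of $S_{J+1}$ is negligible in comparison. The result follows from $\xi\le W\le R\le\xi+S_{J+1}$. ∎

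**Remark 2.** The largest mark $z_{\max}$ in $\Pi$ has mean $\kappa^{1/\gamma}\Gamma(1-1/\gamma)$. By induction on the points,
$$\max\Big\{\frac{v_1}{d},\frac{v_2}{N}\Big\}z_{\max}\le\Lambda\le\max\Big\{\frac{v_1}{d-1},\frac{v_2}{N-1}\Big\}z_{\max}.$$
This gives $\mathbb E[\Lambda]$ in closed form up to a factor $d/(d-1)$.

## 4. Queue length

Let $Q_{\max}=\max_iQ_i(0)$. By symmetry, its tail has the same order as that of a single queue.

**Theorem 3.** *Under condition (4),*
$$\mathbb P(Q_{\max}>n)\asymp\int_n^\infty\bar B(y)\min\{1,y/T(n)\}\,dy.$$
*The right-hand side is of order $p(n)^m$ if $\nu>2$, and of order $p(T(n))$ if $\nu<2$. In all cases the tail index is $-(\nu-1)\min\{m,\gamma\}$.*

*Proof.* The integral has the same order as the sum of $p(y)\min\{1,y/T(n)\}$ over $y=2^jn$, $j\ge0$. The first term of this sum is $p(n)^m$. The last two claims follow from Karamata's theorem.

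*Lower bound.* By Lemma 6 and stationarity, for $t\ge K_1n$ the following event has probability at least $cp(t)\min\{1,t/T(n)\}$: the job in service at server $N$ at time $0$ started in $[-2t,-t]$, and $Q_N(0)\ge n$. These events are almost surely disjoint for $t=2^jK_1n$. Summing over $j$ gives the bound.

*Upper bound.* Suppose that $Q_i(0)>n$, and let $-u$ be the last time a job joined server $i$. That job found $q\ge n$ jobs. Since then the server has been busy and has completed at most $q$ jobs. Choose $L=2^jn$ with $L\le q<2L$, and put $K=\max\{1,8b\}$.

If $u\le KL$, an arrival in $[-KL,0]$ found at least $L$ jobs. By Lemmas 2 and 4, this happens for some $L$ with probability at most $C\sum_jp(2^jn)^m\le Cp(n)^m$.

Otherwise choose $y=2^hn$ with $y\le u<2y$. In $[-y,0]$ the server completed fewer than $2L<\mu y/2$ jobs. By (R2) it is not $2y$-regular at time $0$, an event of probability at most $Cp(y)$.

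In addition, an arrival in $[-2y,0]$ found at least $n$ jobs. So in one of $O(y/n)$ intervals of length $n$, the arrivals or $m-1$ servers other than $i$ fail to be $n$-regular. The joint probability is at most $Cp(y)\min\{1,y/T(n)\}$. Sum over $y$ and $i$. ∎

For $m\ge2$, the dominant contribution changes at $\nu=2$. With $\nu>2$ it comes from $m$ jobs of size of order $n$. With $\nu<2$ it comes from one job of the far larger size $T(n)$. Blanchet and Murthy [3] found a competition between two job scales, of different origin, in the $GI/GI/2$ queue at load one.

**Remark 3.** For $2\le d\le N-k$, the exponent in Theorem 3 does not depend on $N$. When $\nu<d/(d-1)$, it is strictly smaller than the mean-field exponent (1). For $1+1/d<\nu<\nu_d$, the mean-field model has a finite mean queue length, while every finite system has an infinite one.

## 5. Numerical examples

Table 2 evaluates the formulas above. No simulation is involved.

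**Table 2.** Response time tail exponents for $\nu=1.5$, and thresholds for a finite mean wait.

| $m$ | 1 | 2 | 3 | 4 | 10 |
|---|---|---|---|---|---|
| Exponent, JSW-$d$ | 0.5 | 1 | 1.5 | 1.5 | 1.5 |
| Exponent, JSQ($d$) | 0.5 | 0.833 | 1 | 1.1 | 1.318 |
| Threshold, JSW-$d$ | 2 | 1.5 | 1.333 | 1.25 | 1.1 |
| Threshold, JSQ($d$) | 2 | 1.618 | 1.5 | 1.434 | 1.282 |

For $N=d=2$ and $\rho<1$ we have $m=2$ and $\gamma=\nu$. With Pareto job sizes, $\mathbb P(W>x)$ is then asymptotic to a constant times $x^{-\nu+1/\nu}$, and $\nu_2=(1+\sqrt5)/2$.

As $\nu\downarrow1$, a finite mean wait requires $m$ of order $(\nu-1)^{-2}$ under JSQ($d$). Under JSW-$d$, order $(\nu-1)^{-1}$ suffices.

## 6. Conclusion and suggestions for further research

We found the delay tail, the delay moment conditions and the queue length tail of JSQ($d$) with regularly varying job sizes, for every number of servers and every stable non-integer load. As under JSW-$d$, the number of big jobs involved is $m=\min\{d,N-k\}$. Under JSQ($d$), only one of them has to be as long as the delay.

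Three cases are not settled here. For integer loads with $d>N-\rho$, our upper bounds remain valid, but the proof of Lemma 6 does not apply. For $m=1$, and for the longest queue, we have matching orders but no pre-factor. Finally, we assumed Poisson arrivals, and an extension to renewal arrivals would be of interest.

## Appendix A. Preliminary results

Estimates of the following type are classical [15]. We include a proof of the form that we need.

**Lemma 7.** *Fix $\varepsilon_0,K>0$.*

*(i) For large $x$ and $1\le j\le Kx$,*
$$\mathbb P\Big(\max_{r\le j}|S_r-rb|>\varepsilon_0x\Big)\le Cj\bar B(x).$$

*(ii) Let $\psi(x,\varepsilon)$ be the probability that, for some $r\le Kx$, we have $|S_r-rb|>\varepsilon_0x$ and $B_1,\dots,B_r\le\varepsilon x$. Then*
$$\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}\psi(x,\varepsilon)/p(x)=0.$$

*Proof.* Put $B'=B\mathbf 1\{B\le\varepsilon x\}$, so that $j(b-\mathbb E[B'])=o(x)$. Let $i>\nu$ be an integer. By the inequalities of Doob and Rosenthal, the truncated sums deviate from $rb$ by more than $\varepsilon_0x$ for some $r\le j$ with probability at most
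$$Cx^{-2i}\Big(j\,\mathbb E[B'^{\,2i}]+\big(j\,\mathbb E[B'^{\,2}]\big)^i\Big).$$

By Karamata's theorem, the first term is at most $(C\varepsilon^{2i-\nu}+o(1))j\bar B(x)$. Since $\mathbb E[B'^{\,2}]/x\le x^{-c}$ for large $x$, the second term is $o(j\bar B(x))$ if $i$ is large. This proves (ii). For (i), take $\varepsilon=1$ and add the probability, at most $j\bar B(x)$, that some term is truncated. ∎

## Appendix B. Proof of the limit theorem used in Theorem 2

Let $m\ge2$. We prove that, under $\mathbb P^0$, $Y(t)/M(t)$ converges in distribution to $\Lambda$.

Put $n=M(t)$, so that $n=o(t)$ and $(t/n)p(n)^{m-1}\to1$. Statements about the first $3t$ time units can be checked conditionally on $G_{3t}$. There Lemmas 2 and 4 apply to servers $1,\dots,N-1$, of which there are at least $k+1$.

Number the service starts after time $0$ consecutively. Their sizes are i.i.d. Given $\varepsilon,K>0$, call a job *big* if its size exceeds $\varepsilon n$. A *cluster* is a set of $m-1$ big jobs whose numbers differ by at most $Kn$.

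Let the jobs of a cluster have sizes $y_in$, and let their numbers lie $\lambda a_in$ below that of its last job. The *overlap* of the cluster is
$$z=\big(\min_i(y_i-a_i)\big)^+.$$

**Lemma 8.** *For every $\eta>0$ there are $\varepsilon,K,K_2$ such that the following holds with probability at least $1-\eta-o(1)$. Whenever a job arrives at a time $u\in[K_2n,t]$ and finds at least $\eta n$ jobs, all services of some cluster have started in $[u-K_2n,u]$. This remains true if $\varepsilon$ is decreased or $K$ is increased.*

*Proof.* Put $n'=\eta n$ and cover the time range by $O(t/n')$ intervals of length $n'$. With probability tending to one, the arrivals are $n'$-regular throughout. By Lemma 4(ii), at such a time $u$ at least $m-1$ of the servers $1,\dots,N-1$ are then not $n'$-regular. We discard two kinds of intervals containing such a time.

First, discard an interval if in addition one of the servers $1,\dots,N-1$ fails to be $2^hn'$-regular in it. The expected number of these intervals is at most
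$$C(t/n')\,p(n')^{m-2}\,p(2^hn')=C\eta^{-\gamma}2^{-h(\nu-1)}+o(1).$$
For large $h$ this is below $\eta/2$.

Second, discard an interval if one of the $m-1$ servers is not regular at $(u,s)$ for some $s=2^jn'$ with $j<h$, although it has started no big job in $[u-2s,u]$. Its stack then violates (5) before its first big entry. By Lemmas 1, 2 and 7(ii), the expected number of these intervals is below $\eta/2+o(1)$ for small $\varepsilon$.

In every remaining case, $m-1$ big jobs have started in $[u-2^hn',u]$. By (R1), at most $2N\mu2^hn'$ jobs start in that interval. Take $K_2=2^h\eta$ and $K=2N\mu K_2$. ∎

**Lemma 9.** *For fixed $u\in(0,3]$, the number of starts by time $ut$ is $\lambda ut+o(t)$ in probability. Represent each cluster by the number of its last job divided by $\lambda t$, together with its overlap. On bounded ranges of the first coordinate, these points converge to a Poisson process with finite intensity. As $\varepsilon\downarrow0$ and $K\uparrow\infty$, its restriction to $(0,1)\times(0,\infty)$ increases to $\Pi$.*

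*Proof.* Apply Lemma 4(i) at scale $\theta t$, with $\theta$ arbitrarily small, and use Lemma 5 for the tagged queue. This shows that the number of jobs present at time $ut$ is $o(t)$ in probability, and the first claim follows.

Split the job numbers into blocks of length $\omega n$, where $\omega\to\infty$ slowly. The blocks are independent, and each contains a cluster with vanishing probability. The expected number of clusters that straddle two blocks is $O(1/\omega)$. The expected number of blocks with $m$ big jobs is $O(\omega^{m-1}p(n))$. The Poisson limit theorem therefore applies.

Since $tn^{m-2}\bar B(n)^{m-1}\to1$, the limiting intensity is
$$\frac{\lambda^{m-1}}{(m-2)!}\,du\prod_{i=1}^{m-2}da_i\prod_{i=1}^{m-1}\nu y_i^{-\nu-1}dy_i,$$
restricted to $y_i>\varepsilon$ and $0<a_i\le K/\lambda$, with $a_{m-1}=0$. Without the upper restriction on $a_i$ and the lower restriction on $y_i$, overlaps larger than $z$ occur with intensity
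$$\frac{\lambda^{m-1}}{(m-2)!}\,z^{-\nu}\Big(\frac{z^{1-\nu}}{\nu-1}\Big)^{m-2}=\kappa z^{-\gamma}.\qquad∎$$

The *period* of a cluster runs from its first service start until $K_2n$ time units after its last service ends.

**Lemma 10.** *Fix $\varepsilon,K,K_2$. With probability tending to one, every cluster among the first $2\lambda t$ starts has the following property. If the tagged queue has length $\ell n$ at the beginning of its period, then it has length $F(\ell,z)n+o(n)$ at the end. The length of the period, divided by $n$, is tight.*

*Proof.* Call a start *clean* if, just before it, all queue lengths and residual service times at servers $1,\dots,N-1$ are at most $\theta n$.

Fix $\theta>0$. By Lemmas 2 and 4 and (R1), only a vanishing expected fraction of the intervals of length $\theta n$ contains a start that is not clean. An interval contains $O(\theta n)$ starts, except with exponentially small probability. The expected fraction of unclean starts among the first $2\lambda t$ thus tends to zero. This remains true if $\theta\to0$ slowly.

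The sizes in a prospective cluster are independent of the history before its first start. Hence the expected number of clusters whose first start is not clean is $o(1)$.

By tightness we may assume that the $y_i$ are bounded. Condition on the numbers and sizes in a cluster and on a clean first start. During any subsequent time $O(n)$, the arrivals of each sample and the other job sizes at each server obey the functional law of large numbers, with errors $o(n)$. This fails with probability $o(1)$, so it fails for an expected number $o(1)$ of clusters.

It remains to analyze a path on which these laws hold. Here *blocked* means serving the tagged job or a job of the cluster.

*Before $m$ servers are blocked.* Between changes of the blocked set, the unblocked servers number at least $k+1$ and meet every sample. Apply Lemma 3 with $h=0$ and steps that are arbitrarily small multiples of $n$. Their queues stay $o(n)$, so every arrival finds $o(n)$ jobs. Thus all untagged queues stay $o(n)$, and the tagged queue grows by $o(n)$.

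Services therefore start at rate $\lambda$, up to an error $o(n)$. It follows that $m$ servers are blocked together for a time $zn+o(n)$. If they never are, the argument above covers the whole period.

*While $m$ servers are blocked.* Divide time and queue lengths by $n$. We first construct a fluid path $q$. Let
$$w_a(V)=\min\Big\{\frac{V}{a-1},\frac{\ell+V}{a}\Big\}.$$
For $V\ge0$, this is the level reached when a volume $V$ is poured, lowest queue first, into $a-1$ empty queues and one queue of length $\ell$. Put
$$H(s)=\max\{w_d(v_1s),\,w_N(v_2s)\}.$$

Compare slopes, using $(d-1)/(N-1)\le d/N$. The second term attains the maximum for $s>0$ exactly on a possibly empty half-line $s\ge s^*$. On this half-line,
$$v_1\le\frac{jv_2}{N-m+j}, \tag{10}$$
where $j=m-1$ if $H(s)<\ell$, and $j=m$ otherwise.

Give the untagged blocked queues the level $H(s)$, and the tagged queue the level $\max\{\ell,H(s)\}=F(\ell,s)$. Give the unblocked queues, if there are any, the level $(v_2-v_1)^+s/(N-m)\le H(s)$ before $s^*$, and the level $H(s)$ afterwards.

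This path satisfies
$$\dot q=\lambda_d\sum_D\sigma_D-\mu\beta. \tag{11}$$
Here $\sigma_D$ is a probability vector on the lowest members of the sample $D$. Further, $\beta_i=0$ for blocked servers. For unblocked servers $\beta_i\in[0,1]$, with $\beta_i=1$ when $q_i>0$.

To verify (11), consider two rules. The first splits each sample evenly among its unblocked members if it has any, and otherwise among its lowest members. It feeds the blocked queues at rate $v_1$ and gives (11) before $s^*$. The second splits each sample evenly among its lowest members. After $s^*$ it feeds the blocked queues at rate $j\lambda/(N-m+j)$. The required rate $jv_2/(N-m+j)$ lies between these two by (10), so a mixture of the rules gives (11).

Next we show that the scaled queue vector $X$ follows $q$. This non-expansiveness argument is familiar from max-weight scheduling [18]. Over a step of length $\theta$, the increment of $X$ is $\theta(\lambda_d\sum_D\sigma'_D-\mu\beta')+o(1)$. The vector $\sigma'_D$ is supported on members of $D$ whose length is within $O(\theta)$ of the minimum. The vector $\beta'$ vanishes on blocked servers. For an unblocked server, $\beta'_i\in[0,1]$, and $\beta'_i=1$ unless $X_i=O(\theta)$.

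With $\sigma_D$ and $\beta$ averaged over the step, it follows that
$$\langle\sigma'_D-\sigma_D,\,X-q\rangle\le O(\theta),\qquad-\langle\beta'-\beta,\,X-q\rangle\le O(\theta).$$
Hence $|X-q|^2$ grows by at most $O(\theta^2)+o(1)$ per step. Sum over the $O(1/\theta)$ steps and let $\theta\downarrow0$. When the first of the $m-1$ services ends, the tagged queue has length $F(\ell,z)n+o(n)$, and no queue is longer by more than $o(n)$.

*After the overlap.* At least $k+1$ servers are now unblocked and remain so, and they meet every sample. Apply Lemma 3 to them, with $h$ equal to the current length of the tagged queue. Their queues stay below $h+o(n)$, so the tagged queue grows by only $o(n)$ during the rest of the period. ∎

*Proof of the limit theorem.* Fix $\eta>0$ and take the constants of Lemma 8. By Lemma 5, $Y(K_2n)\le\eta n$ with probability tending to one.

By Lemmas 9 and 10, with probability tending to one the periods of the clusters are disjoint and none contains time $t$. The clusters that act before time $t$ are then those whose last number is at most $\lambda t$. On the event of Lemma 8, outside these periods and after time $K_2n$, the tagged queue receives jobs only while it is shorter than $\eta n$.

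The map $F(\cdot,z)$ is nondecreasing and $1$-Lipschitz. With probability at least $1-\eta-o(1)$, the ratio $Y(t)/n$ is therefore within $\eta+o(1)$ of the value obtained by applying these maps to $0$, in the order of the clusters.

By Lemma 9, that value converges in distribution to the same functional of the restricted Poisson process. This functional increases to $\Lambda$ as $\varepsilon\downarrow0$ and $K\uparrow\infty$. Letting $\eta\downarrow0$ completes the proof. ∎
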